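# A sharp variation estimate for maximal functions of convolution type

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine all radial kernels whose maximal functions are subharmonic wherever they exceed the data. They are the Gaussian mixtures given by exponential functionals of Lévy processes. For each of them, the maximal operator does not increase the variation on the line or the Dirichlet energy in any dimension. This proves the conjectured sharp variation inequality for, among others, the fractional heat kernels of order $1\le\alpha\le2$.

AMS Classification: 42B25, 60G51

## 0. Introduction.

Let $\varphi$ be a *kernel* on $\mathbb R^n$, that is, a nonnegative radial function with integral one. Put $\varphi_t(x)=t^{-n}\varphi(x/t)$ and
$$(M_\varphi f)(x)=\sup_{t>0}\,(\varphi_t*|f|)(x).\tag{0.1}$$
Carneiro and Weigt [CW, Conjecture 1.1] have conjectured that on the line, maximal operators of this type are variation diminishing:
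$$\operatorname{Var}(M_\varphi f)\le \operatorname{Var}(f).\tag{0.2}$$
Carneiro and Svaiter [CS] proved (0.2) for the Gauss and Poisson kernels, by showing that $M_\varphi f$ is subharmonic where it exceeds $|f|$. We find exactly which kernels have that property, and we prove (0.2) for all of them.

Let $Z$ be a real Lévy process started at $0$, and let $\zeta$ be an independent exponential time, with $\zeta=\infty$ allowed. If $A=\int_0^\zeta e^{Z_s}ds$ is almost surely finite, it is called an *exponential functional*. Let $\mathcal E$ be the class of kernels such that
$$\widehat\varphi(\xi)=\int e^{-ix\cdot\xi}\varphi(x)\,dx=\mathbb E\,e^{-A|\xi|^2}\tag{0.3}$$
for an exponential functional $A$.

We say that a random variable $A$ with values in $(0,\infty)$ *ages by scaling* if for every $\tau>0$ there is a random variable $S_\tau\ge0$, independent of $A$, such that
$$(A-\tau)_+\ \text{ has the same law as }\ S_\tau A.\tag{0.4}$$

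Our results are the following.

**Theorem 1.** *For a kernel $\varphi$ on $\mathbb R^n$, the following are equivalent.*

(a) *$\varphi\in\mathcal E$.*

(b) *Formula (0.3) holds for some $A$ that ages by scaling.*

(c) *For every bounded, uniformly continuous $f\ge0$, the function $M_\varphi f$ is subharmonic in $\{M_\varphi f>f\}$.*

(d) *For every nonnegative $f\in C_c^\infty$ and every $R>0$,*
$$M_\varphi f(0)\le\max\Big(\max_{|x|\le R}f(x),\ \max_{|x|=R}M_\varphi f(x)\Big).$$

**Theorem 2.** *Let $\varphi\in\mathcal E$.*

(i) *If $n=1$, then (0.2) holds for every $f$ of bounded variation.*

(ii) *If $n=1$ and $1<p<\infty$, then $\|(M_\varphi f)'\|_p\le\|f'\|_p$ for $f\in W^{1,p}$.*

(iii) *For every $n$, we have $\|\nabla M_\varphi f\|_2\le\|\nabla f\|_2$ for $f\in W^{1,2}$.*

*The constant one is best possible in* (i)*, and in* (iii) *when $n\ge3$.*

**Theorem 3.** *In every dimension:*

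(i) *the fractional heat kernel, $\widehat\varphi=e^{-|\xi|^\alpha}$ with $0<\alpha\le2$, is in $\mathcal E$ if and only if $\alpha\ge1$;*

(ii) *the kernel $c\,e^{-|x|^\gamma}$, $\gamma>0$, is in $\mathcal E$ if and only if $1\le\gamma\le2$;*

(iii) *the Bessel kernel, $\widehat\varphi=(1+|\xi|^2)^{-a}$ with $a>0$, is in $\mathcal E$ if and only if $a\ge1$.*

The closest earlier work is [CS]. It was extended to a family interpolating the heat and Poisson equations in [CFS], to kernels of the form $c(1+|x|^2)^{-b}$ in [G], and to gradient flows in [BES]. These arguments rely on a local differential equation for the averages. We know of no earlier converse, and of no earlier proof of (0.2) for the fractional heat kernels with $1<\alpha<2$.

A similar use of convexity appears in the paper of Grafakos, Montgomery-Smith and Motrunich [GMM]. There the relations that hold at the maximizing radius force the maximal function to be convex away from the peak. A tangent line inequality and an integration by parts then produce a sharp constant.

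For a general kernel, write $u(x,t)=\varphi_t*f(x)$. At a maximizing scale $t$ we have $u_t=0$, $u_{tt}\le0$, and $u(x,s)\le u(x,t)$ for all $s$. Together these give $\mathcal Lu\le0$ for every Lévy generator $\mathcal L$ in the variable $\log t^2$. So convexity should follow whenever $t^2\Delta u=-\mathcal Lu$ for one such generator. Theorem 1 says that this is the only way it can arise. Our proofs use an integrated form of the relation, and need no smoothness of $\varphi$.

We do not prove (0.2) for all kernels. In particular, we do not decide it for fractional heat kernels with $\alpha<1$, or for the centered Hardy–Littlewood operator, whose kernel is not in $\mathcal E$. For the latter, Kurka [K] proved (0.2) with a large constant, and Bilz and Weigt [BW] proved it for indicator functions. Theorem 1 shows that even the maximum principle (d) fails for these kernels.

## 1. Preliminary lemmas.

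In this section we prove (a) $\Rightarrow$ (b) $\Rightarrow$ (c) $\Rightarrow$ (d). The first step is the classical observation behind Lamperti's transformation; see [BY].

**Lemma 1.** *Every exponential functional ages by scaling.*

*Proof.* Let $\rho=\inf\{s:\int_0^se^{Z_r}dr>\tau\}$. Then $A>\tau$ exactly when $\rho<\zeta$, and in that case
$$A-\tau=e^{Z_\rho}\int_0^{\zeta-\rho}e^{Z_{\rho+s}-Z_\rho}\,ds .$$
Condition on $\{\rho<\zeta\}$ and on $Z_\rho$. By the strong Markov property and the lac of memory of $\zeta$, the last integral has the law of $A$. So we may give $S_\tau$ the law of $e^{Z_\rho}1_{\{\rho<\zeta\}}$. *QED.*

For the rest of the section, assume (b) and fix a bounded, uniformly continuous $f\ge0$. Write $u(x,t)=\varphi_t*f(x)$ and $g=M_\varphi f$. The function $g$ is bounded, has the modulus of continuity of $f$, and satisfies $g\ge f$. Hence $U=\{g>f\}$ is open.

Let $B$ be Brownian motion with generator $\Delta$, independent of $A$, and put $H_af(y)=\mathbb Ef(y+B_a)$. By (0.3),
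$$u(y,s)=\mathbb E\,H_{s^2A}f(y).\tag{1.1}$$

**Lemma 2.** *Let $D$ be an open ball, $x\in D$ and $t>0$. Put $X=x+B$ and $T=t^2A$, and let $\theta$ be the exit time of $X$ from $D$. Then*
$$u(x,t)\le\mathbb E[f(X_T);\,T\le\theta]+\mathbb E[g(X_\theta);\,T>\theta].\tag{1.2}$$

*Proof.* Fix $\tau>0$. By (0.4), $(T-\tau)_+$ has the law of $SA$, where $S=t^2S_{\tau/t^2}$. Since $A>0$, we have $\mathbb P(S>0)=\mathbb P(T>\tau)$. So (1.1) gives, for every $y$,
$$\mathbb E[H_{T-\tau}f(y);\,T>\tau]=\mathbb E[u(y,\sqrt S);\,S>0]\le g(y)\,\mathbb P(T>\tau).\tag{1.3}$$

Now $u(x,t)=\mathbb Ef(X_T)$, and $T$ is independent of $X$. The strong Markov property gives
$$\mathbb E[f(X_T);\,T>\theta]=\mathbb E[H_{T-\theta}f(X_\theta);\,T>\theta].$$
Condition on $(\theta,X_\theta)$ and apply (1.3) with $\tau=\theta$ and $y=X_\theta$. This proves (1.2). *QED.*

**Lemma 3.** *Condition* (b) *implies* (c)*, and* (c) *implies* (d).

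*Proof.* Let $D$ be an open ball with $\overline D\subset U$. Let $h$ be continuous on $\overline D$, harmonic in $D$, and equal to $g$ on $\partial D$. Put
$$m=\max_{\overline D}(g-h)\ge0,\qquad \varepsilon=\min_{\overline D}(g-f)>0 .$$
Then $f-h\le m-\varepsilon$ on $\overline D$. In the notation of Lemma 2, optional stopping gives $h(x)=\mathbb Eh(X_{T\wedge\theta})$. Subtracting this from (1.2), we obtain
$$u(x,t)-h(x)\le\mathbb E[(f-h)(X_T);\,T\le\theta]\le(m-\varepsilon)_+ .$$
Taking the supremum over $t$ and $x$ yields $m\le(m-\varepsilon)_+$. Therefore $m=0$, and $g$ is subharmonic in $U$.

Next assume (c), and let $c$ be the right side of the inequality in (d). The bounded open set $V=\{|x|<R,\ M_\varphi f>c\}$ lies in $\{M_\varphi f>f\}$, and $M_\varphi f\le c$ on $\partial V$. By the maximum principle $V$ is empty, which is (d). *QED.*

## 2. The variational inequalities.

The passage from subharmonicity to gradient bounds is due to [CS]. We give the details for our class. Throughout this section $\varphi\in\mathcal E$, $g=M_\varphi f$, $e=g-f$ and $U=\{e>0\}$.

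**Lemma 4.** *Let $n=1$, $1\le p<\infty$, and let $f\ge0$ be bounded and Lipschitz. Then $\|g'\|_p\le\|f'\|_p$.*

*Proof.* Outside $U$ we have $g'=f'$ almost everywhere. On a component $(c,d)$ of $U$, the function $g$ is convex by Lemma 3. Thus $w=p|g'|^{p-1}\operatorname{sgn}g'$ is bounded and nondecreasing there. The tangent line inequality for $|z|^p$ reads
$$|f'|^p\ge|g'|^p-we' .$$
Let $a<b$ be points of $(c,d)$ at which $w$ is continuous. Integrating by parts, we get
$$\int_a^b\big(|f'|^p-|g'|^p\big)\,dx\ \ge\ w(a)e(a)-w(b)e(b)+\int_a^be\,dw .\tag{2.1}$$

The last integral is nonnegative. At a finite endpoint of the component, $e$ tends to zero. If $d=\infty$, the bounded convex function $g$ is nonincreasing, so $-w(b)e(b)\ge0$. Likewise $w(a)e(a)\ge0$ if $c=-\infty$. Let $a\to c$ and $b\to d$ in (2.1), and sum over the components. *QED.*

**Lemma 5.** *If $f\in C_c^\infty(\mathbb R^n)$ is nonnegative, then $\|\nabla g\|_2\le\|\nabla f\|_2$.*

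*Proof.* A mixture of Gaussians is radially decreasing, so $M_\varphi$ is dominated by the centered Hardy–Littlewood operator. Hence $M_\varphi$ is bounded on $L^2$, and $g$ tends to zero at infinity. By sublinearity,
$$\|g(\cdot+y)-g\|_2\le C\|f(\cdot+y)-f\|_2\le C|y|\,\|\nabla f\|_2 ,$$
so $g\in W^{1,2}$.

For $\varepsilon>0$, the function $(e-\varepsilon)_+$ is Lipschitz and has compact support in $U$. Subharmonicity gives $\int\nabla g\cdot\nabla(e-\varepsilon)_+\le0$. Letting $\varepsilon\to0$, we obtain $\int\nabla g\cdot\nabla e\le0$. Consequently
$$\|\nabla f\|_2^2=\|\nabla g-\nabla e\|_2^2\ge\|\nabla g\|_2^2 .\qquad\textit{QED.}$$

*Proof of Theorem 2.* Replacing $f$ by $|f|$ increases none of the right sides, so assume $f\ge0$. In (i) and (ii), put $f_\varepsilon=f*\rho_\varepsilon$, where $\rho$ is a smooth, compactly supported kernel. Lemma 4 applies to $f_\varepsilon$.

For (i), we claim that $M_\varphi f_\varepsilon(x)\to M_\varphi f(x)$ at every $x$. The bounded function $\bar f(y)=\frac12(f(x+y)+f(x-y))$ has a limit $\ell$ as $y\to0$, and
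$$\varphi_t*f(x)=\int\bar f\,\varphi_t,\qquad \varphi_t*f_\varepsilon(x)=\int\bar f\,(\varphi_t*\rho_\varepsilon).$$
If $t_0$ is small, both integrals are close to $\ell$ for all $t,\varepsilon\le t_0$. For $t\ge t_0$, their difference is at most $\|f\|_\infty\|\varphi*\rho_{\varepsilon/t}-\varphi\|_1$, which tends to zero uniformly in $t$. This proves the claim. Since the variation is lower semicontinuous under pointwise convergence,
$$\operatorname{Var}(M_\varphi f)\le\liminf_{\varepsilon\to0}\|f_\varepsilon'\|_1\le\operatorname{Var}(f).$$

In (ii), $f_\varepsilon\to f$ uniformly, so $M_\varphi f_\varepsilon\to M_\varphi f$ uniformly. The result follows from Lemma 4 and weak compactness in $L^p$.

In (iii), approximate $f$ in $W^{1,2}$ by nonnegative functions in $C_c^\infty$. The maximal functions converge in $L^2$, and the result follows in the same way from Lemma 5.

Equality holds in (i) for $f=1_{[0,1]}$, since $M_\varphi f$ equals $1$ on $(0,1)$ and vanishes at infinity. For $n\ge3$, the function $F=\min(1,|x|^{2-n})$ is superharmonic, so $M_\varphi F=F$. The functions $F_\varepsilon=(F-\varepsilon)_+$ belong to $W^{1,2}$ and converge uniformly to $F$. Hence
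$$\liminf_{\varepsilon\to0}\|\nabla M_\varphi F_\varepsilon\|_2\ge\|\nabla F\|_2\ge\sup_\varepsilon\|\nabla F_\varepsilon\|_2 ,$$
and the constant in (iii) cannot be lowered. *QED.*

## 3. The converse.

We now prove (d) $\Rightarrow$ (b) $\Rightarrow$ (a). Put $\varphi_0=\delta_0$. By a *mixture* we mean a measure $\int\varphi_t\,d\pi(t)$, where $\pi$ is a finite positive measure on $[0,\infty)$. Let $\omega_R$ be the uniform probability measure on $\{|x|=R\}$.

The first step is a separation argument of the kind used in the theory of balayage.

**Lemma 6.** *Assume* (d)*. For every mixture $\nu$ and every $R>0$,*
$$\nu=\sigma+\omega_R*\nu',\tag{3.1}$$
*where $\sigma$ is a positive measure on $\{|x|\le R\}$ and $\nu'$ is a mixture.*

*Proof.* We may assume that $\nu$ has mass one. Let $\mathcal K$ consist of the measures $\delta_x$ for $|x|\le R$, the measures $\omega_R*\varphi_t$ for $t\ge0$, and the zero measure.

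Since $\omega_R*\varphi_t\to0$ as $t\to\infty$ in the weak-$*$ topology of $C_0(\mathbb R^n)^*$, the set $\mathcal K$ is a continuous image of the disjoint union of the closed ball and $[0,\infty]$. Its closed convex hull therefore consists of the integrals of this family against probability measures. All of these have the form (3.1).

Suppose that $\nu$ is not in the hull. By the Hahn–Banach theorem, there is a real $F\in C_0(\mathbb R^n)$ with
$$\int F\,d\nu>c:=\sup_{\mu\in\mathcal K}\int F\,d\mu .$$
Both $\nu$ and $\mathcal K$ are invariant under the orthogonal group. By averaging and uniform approximation, we may thus take $F$ radial and in $C_c^\infty$. Then $F\le c$ on $\{|x|\le R\}$. Since $\varphi_t*F$ is radial, we also have $\varphi_t*F\le c$ on $\{|x|=R\}$ for all $t$.

Let $N=\|F\|_\infty$ and $f=(F+N)\chi$, where $\chi\in C_c^\infty$, $0\le\chi\le1$, and $\chi=1$ on a large ball. Since $0\le f\le F+N$, the right side of (d) is at most $c+N$. But if the ball is large enough, then
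$$M_\varphi f(0)\ge\int f\,d\nu>c+N .$$
This contradicts (d). *QED.*

Iterating (3.1) produces a random walk, stopped at an independent time. We let its step size tend to zero.

**Lemma 7.** *Condition* (d) *implies* (b).

*Proof.* Fix $R$. Starting from $\nu_0=\varphi$, use Lemma 6 to write
$$\nu_k=\sigma_k+\omega_R*\nu_{k+1},\qquad k\ge0 .$$
Let $p_k$ be the mass of $\sigma_k$. Then $\nu_K$ has mass $1-\sum_{k<K}p_k$.

Suppose $0<R|\xi|\le1$. Then $j=\widehat{\omega_R}(\xi)$ lies in $(0,1)$, and $|\widehat{\sigma_k}(\xi)-p_k|\le p_kR|\xi|$. We iterate the relation $\widehat{\nu_k}=\widehat{\sigma_k}+j\,\widehat{\nu_{k+1}}$. The remainder tends to zero because $j<1$, and so
$$\Big|\widehat{\nu_K}(\xi)-\sum_{k\ge K}p_k\,j^{\,k-K}\Big|\le R|\xi|\qquad(K\ge0).\tag{3.2}$$
Taking $K=0$ and letting $\xi\to0$ shows that $\sum p_k=1$.

Put $\varepsilon=R^2/(2n)$, and let $A_R$ take the value $k\varepsilon$ with probability $p_k$. The measure $\nu_K+(\sum_{k<K}p_k)\delta_0$ is a mixture of mass one, which we write as $\int\varphi_t\,d\pi_{R,K}(t)$.

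For fixed $\xi\ne0$ we have $j=1-\varepsilon|\xi|^2+O(R^4)$. Thus $j=e^{-\varepsilon\lambda_R}$, where $\lambda_R\to|\xi|^2$ as $R\to0$. It follows that $e^{-a\lambda_R}\to e^{-a|\xi|^2}$ uniformly in $a\ge0$. Hence (3.2) gives
$$\int\widehat\varphi(t\xi)\,d\pi_{R,K}(t)=\mathbb E\,e^{-(A_R-K\varepsilon)_+|\xi|^2}+o(1)\tag{3.3}$$
as $R\to0$, uniformly in $K$.

For $K=0$, the left side is $\widehat\varphi(\xi)$. By the continuity theorem for Laplace transforms, $A_R$ converges in law to a finite random variable $A$ that satisfies (0.3). Since $\widehat\varphi$ vanishes at infinity, $A>0$ almost surely.

Now fix $\tau>0$ and take $K=\lfloor\tau/\varepsilon\rfloor$. Along a sequence $R\to0$, the measures $\pi_{R,K}$ converge weakly to a probability measure $\pi$ on $[0,\infty]$. Using again that $\widehat\varphi$ vanishes at infinity, we obtain from (3.3)
$$\int_{[0,\infty)}\widehat\varphi(t\xi)\,d\pi(t)=\mathbb E\,e^{-(A-\tau)_+|\xi|^2}\qquad(\xi\ne0).$$
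Letting $\xi\to0$ shows that $\pi$ has no mass at $\infty$. Let $S_\tau$ be independent of $A$, with the law of $t^2$ under $\pi$. The last identity says that $S_\tau A$ and $(A-\tau)_+$ have the same Laplace transform, which is (0.4). *QED.*

We record a consequence of (0.4). By dominated convergence, for $\lambda>0$,
$$\lim_{\tau\to0}\frac1\tau\Big(\mathbb Ee^{-\lambda S_\tau A}-\mathbb Ee^{-\lambda A}\Big)=\lambda\,\mathbb Ee^{-\lambda A}.\tag{3.4}$$

**Lemma 8.** *If $A$ ages by scaling, then it has the law of an exponential functional.*

*Proof.* Put $F(z)=\mathbb E\exp(-e^zA)$, with $F(-\infty)=1$ and $F(+\infty)=0$. This function is smooth, $F'<0$, and all its derivatives tend to zero at $\pm\infty$.

Let $Y_\tau=\log S_\tau\in[-\infty,\infty)$ and $\kappa(y)=\max(-1,\min(y,1))$. Define
$$b_\tau=\tau^{-1}\,\mathbb E\kappa(Y_\tau),\qquad \mu_\tau(dy)=\tau^{-1}\kappa(y)^2\,\mathbb P(Y_\tau\in dy),$$
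and
$$K_z(y)=\frac{F(z+y)-F(z)-\kappa(y)F'(z)}{\kappa(y)^2},\qquad K_z(0)=\tfrac12F''(z).$$
The function $K_z$ is continuous on $[-\infty,\infty]$, and it is bounded uniformly in $z$. Formula (3.4) becomes
$$b_\tau F'(z)+\int K_z\,d\mu_\tau\ \longrightarrow\ e^zF(z).$$

Divide by $1+|b_\tau|+\|\mu_\tau\|$ and pass to a subsequence. We obtain $\eta\ge0$, $b\in\mathbb R$, and a finite positive measure $\mu$ on $[-\infty,\infty]$, with $\eta+|b|+\|\mu\|=1$ and
$$\mathcal LF(z):=bF'(z)+\int K_z\,d\mu=\eta\,e^zF(z)\qquad(z\in\mathbb R).\tag{3.5}$$

As $z\to-\infty$, we have $K_z(+\infty)\to-1$, while $K_z(y)\to0$ for every other $y$. Hence $\mu(\{+\infty\})=0$. By the Lévy–Khintchine formula, $\mathcal L$ is the generator of a Lévy process $Z$ that is sent to $-\infty$ at an independent exponential time $\zeta$ of rate $\mu(\{-\infty\})$.

Suppose that $\eta=0$. Letting $z\to+\infty$ in (3.5) gives $\mu(\{-\infty\})=0$, so there is no killing. Since $\mathcal LF=0$, we have $F(z)=\mathbb EF(z+Z_1)$, and therefore $F'(z)=\mathbb EF'(z+Z_1)$. The set on which $F'$ attains its minimum is nonempty and compact. Applying the identity at its largest and smallest points gives $Z_1=0$ almost surely. Then $b=0$ and $\mu=0$, a contradiction.

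So $\eta>0$, and after a linear change of time we have $\mathcal LF=e^zF$. By Dynkin's formula,
$$N_s=\exp\Big(-e^z\int_0^se^{Z_r}dr\Big)F(z+Z_s)$$
is a bounded martingale. In particular it converges almost surely.

Put $A^*=\int_0^\zeta e^{Z_s}ds$. If $A^*=\infty$, the limit of $N_s$ is zero. If $A^*<\infty$, then $e^{Z_s}\to0$ along a sequence of times tending to infinity, and the limit is $\exp(-e^zA^*)$. Thus
$$F(z)=\mathbb E\exp(-e^zA^*)\qquad(z\in\mathbb R),$$
and $A^*$ has the law of $A$. *QED.*

Lemmas 1, 3, 7 and 8 prove Theorem 1.

## 4. The examples.

It remains to prove Theorem 3. Note that $\varphi$ determines the law of $A$ in (0.3).

**Lemma 9.** *Let $q\ge1$ and $\mathbb Ee^{-\lambda A}=\exp(-\lambda^{1/q})$. Then $A$ ages by scaling if and only if $q\le2$.*

*Proof.* If $q=1$, then $A=1$ and we take $S_\tau=(1-\tau)_+$.

Let $1<q\le2$. There is a Lévy process $Y$ without positive jumps such that $\mathbb Ee^{\lambda Y_s}=\exp(s\lambda^q)$ for $\lambda\ge0$. By [Be, Chapter VII, Theorem 1], its passage times $T_z=\inf\{s:Y_s>z\}$ satisfy
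$$\mathbb Ee^{-\lambda T_z}=\exp(-z\lambda^{1/q}).$$
So $T_z$ has the law of $z^qA$. On $\{T_1>\tau\}$, the variable $T_1-\tau$ is the passage time of $Y_{\tau+s}-Y_\tau$ above $1-Y_\tau$. By the Markov property, (0.4) holds when $S_\tau$ has the law of $(1-Y_\tau)^q1_{\{T_1>\tau\}}$.

Conversely, let $q>1$ and assume (0.4). Put $W_\tau=1-S_\tau^{1/q}\le1$. With $\lambda=y^q$, formula (3.4) reads
$$\tau^{-1}\big(\mathbb Ee^{yW_\tau}-1\big)\longrightarrow y^q\qquad(y>0).$$
Taking second differences with step $h>0$, we get
$$\tau^{-1}\,\mathbb E\big[e^{yW_\tau}(e^{hW_\tau}-1)^2\big]\longrightarrow(y+2h)^q-2(y+h)^q+y^q .$$
By Hölder's inequality the left side is log-convex in $y$, and hence so is the right side. Divide by $h^2$ and let $h\to0$. It follows that $q(q-1)y^{q-2}$ is log-convex on $(0,\infty)$, which forces $q\le2$. *QED.*

The second part of the next lemma rests on a classical moment formula; see [BY].

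**Lemma 10.** *Let $A>0$ have finite moments of all positive orders, and put*
$$\Phi(k)=k\,\mathbb EA^{k-1}/\mathbb EA^k,\qquad k=1,2,\dots$$

(i) *If $A$ ages by scaling, then $\Phi$ is nondecreasing and $\Phi(k)=O(k)$.*

(ii) *If $\Phi(k)=k\int_0^\infty e^{-kv}w(v)\,dv$ for a nonincreasing $w\ge0$, then $A$ has the law of an exponential functional.*

*Proof.* By (0.4), $\mathbb E(A-\tau)_+^k=\mathbb ES_\tau^k\,\mathbb EA^k$. Dominated convergence then gives
$$\Phi(k)=\lim_{\tau\to0}\tau^{-1}(1-\mathbb ES_\tau^k).$$
So $\Phi$ is a positive concave sequence, and (i) follows.

For (ii), let $-Z$ be the driftless subordinator whose Lévy measure has tail $w-w(\infty)$, and let $\zeta$ have rate $w(\infty)$. Then $\mathbb E[e^{kZ_s};\,s<\zeta]=e^{-s\Phi(k)}$. For $A^*=\int_0^\zeta e^{Z_s}ds$ we have
$$(A^*)^k=k\int_0^\zeta e^{Z_s}\Big(\int_s^\zeta e^{Z_r}dr\Big)^{k-1}ds .$$
The Markov property gives $\mathbb E(A^*)^k=k\,\mathbb E(A^*)^{k-1}/\Phi(k)$. Thus $A^*$ and $A$ have the same moments. Since $\Phi$ is nondecreasing, these are at most $k!/\Phi(1)^k$, so they determine the law. *QED.*

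*Proof of Theorem 3.* Part (i) is Lemma 9 with $q=2/\alpha$, together with Theorem 1.

In part (iii), $A$ has the gamma distribution with shape $a$, and
$$\Phi(k)=\frac{k}{k+a-1}.$$
For $a\ge1$, Lemma 10(ii) applies with $w(v)=e^{-(a-1)v}$. For $a<1$, the sequence $\Phi$ is strictly decreasing, so Lemma 10(i) excludes the kernel.

Consider part (ii). For $\gamma\le2$ the function $r\mapsto\exp(-r^{\gamma/2})$ is completely monotone, so (0.3) holds for some $A>0$. For $\gamma>2$, suppose for contradiction that $\varphi\in\mathcal E$, so that (0.3) holds again. In both cases,
$$\frac{\Gamma((n+2k)/\gamma)}{\Gamma(n/\gamma)}=\int|x|^{2k}\varphi(x)\,dx=4^k\,\frac{\Gamma(n/2+k)}{\Gamma(n/2)}\,\mathbb EA^k .$$
Therefore
$$\Phi(k)=2\gamma k\,\frac{\Gamma(z_k)}{\Gamma(z_k+\beta)},\qquad z_k=\frac{2k}\gamma+1+\frac{n-2}\gamma,\qquad \beta=\frac2\gamma-1 .$$

As $k\to\infty$, this is comparable to $k^{2-2/\gamma}$. It tends to zero if $\gamma<1$, and it grows faster than $k$ if $\gamma>2$. Lemma 10(i) excludes both ranges. The case $\gamma=2$ is the Gauss kernel.

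Finally, let $1\le\gamma<2$. Then $0<\beta\le1$ and $1+(n-2)/\gamma\ge0$. In the formula
$$\frac{\Gamma(z_k)}{\Gamma(z_k+\beta)}=\frac1{\Gamma(\beta)}\int_0^\infty e^{-2kv/\gamma}\;e^{-(1+(n-2)/\gamma)v}\,(1-e^{-v})^{\beta-1}\,dv ,$$
the last two factors of the integrand are therefore nonincreasing. After rescaling $v$, Lemma 10(ii) applies, and $\varphi\in\mathcal E$. *QED.*
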